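\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
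\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf A finiteness theorem for Lax pairs of evolution equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Lax pairs of an evolution equation in $\ell$ unknown functions, with values in a simple Lie algebra and with a non-removable spectral parameter on an algebraic curve. The equation may have any order and need not be polynomial. We assume only that it has no characteristic integrals, which is automatic if the order is at least two and the leading matrix is invertible. We prove that, once the curve is chosen minimal, its genus and the degree of the Lax operator in the spectral parameter are bounded by explicit polynomials in $\ell$. We determine exactly which simple Lie algebras occur for a given $\ell$; their rank is at most $2\ell$. We also show that the equation has at most $\ell$ inequivalent Lax pairs of this kind. Consequently, for each $\ell$ all such Lax operators come from finitely many algebraic families by differential substitutions.
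\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

Consider an \emph{evolution equation} in $\ell<\infty$ unknown functions,
\begin{equation}\label{eq:ev}
\frac{du_i}{dt}=P_i(u,u',u'',\dots),\qquad i=1,\dots,\ell .
\end{equation}
As in \cite{BDK}, the $P_i$ belong to an algebra of differential functions. This is a domain containing $\CC[u_i^{(n)}]$, to which the partial derivatives $\partial/\partial u_i^{(n)}$ extend as commuting derivations, each element being killed by almost all of them. We pass to the algebraic closure $\K$ of its field of fractions, and assume that the constants of $\K$ are the complex numbers. The total derivatives in $x$ and $t$ are
$$
\partial=\sum_{i,n}u_i^{(n+1)}\frac{\partial}{\partial u_i^{(n)}},\qquad
D=\sum_{i,n}(\partial^nP_i)\frac{\partial}{\partial u_i^{(n)}} .
$$

The central problem of the subject is the classification of the integrable equations \eqref{eq:ev}. Barakat, De Sole and Kac \cite{BDK} formulate it in terms of Poisson vertex algebras, and construct integrable equations from pencils $H-\lambda K$ of Hamiltonian operators. Such a pencil, if non-degenerate, gives a linear problem with spectral parameter $\lambda$, compatible with the equation (see Remark \ref{rem:biham}). In general, a \emph{Lax pair} is a pair of commuting matrix operators
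\begin{equation}\label{eq:lax}
\nabla=\partial+U(\lambda),\qquad \nabla_t=D+W(\lambda),
\end{equation}
where $\lambda$ runs over a smooth connected complex projective curve $C$, and the entries of $U$ and $W$ lie in the field $\F=\K(C)$ of rational functions on $C$ with coefficients in $\K$.

The first question in a classification is whether the list is finite. For \eqref{eq:lax} three quantities have no evident bound: the Lie algebra containing $U$ and $W$, the genus of $C$, and the degree of $U$ in $\lambda$. In this paper we bound all three in terms of $\ell$ alone.

To state the result we need some terminology, made precise in Sections \ref{sec:1} and \ref{sec:char}. We allow twisted forms, so that $\nabla$ and $\nabla_t$ are derivations of an absolutely simple Lie algebra $\g$ over $\F$. The Lax pair is called \emph{simple} if $\nabla$ preserves no proper non-zero subspace of $\g$, and the covariant variational derivatives
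$$
\chi_i=\sum_{n\ge0}(-\nabla)^n\frac{\partial U}{\partial u_i^{(n)}}
$$
are not all zero. (If they are all zero, then $\nabla$ is a Lax operator for every evolution equation.) A simple Lax pair is \emph{primitive} if it is not a pull-back from a point or from another curve by a map of degree $>1$. Any simple Lax pair whose parameter cannot be removed is the pull-back of a primitive one.

At a singular point $p$ the operator $\nabla$ has formal exponents $\varphi_\alpha$, indexed by the roots of $\g$. The sum of their pole orders is the \emph{irregularity} $\Irr_p(\nabla)$, and we let $\Irr(\nabla)=\sum_p\Irr_p(\nabla)$.

A \emph{characteristic integral} of \eqref{eq:ev} is a non-constant element of $\K$ which is constant along a characteristic direction. There are none if \eqref{eq:ev} has order $n\ge2$ and the matrix $(\partial P_i/\partial u_j^{(n)})$ is invertible. This covers, for instance, the KdV, HD, NLS, pKdV and KN equations treated in \cite{BDK}.

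Finally, let $r_0(\g)$ be the least number of orbits of a diagram automorphism on the simple roots of $\g$. It equals the rank, except that
$$
r_0(A_n)=\lceil n/2\rceil,\qquad r_0(D_4)=2,\qquad r_0(D_n)=n-1\ \ (n\ge5),\qquad r_0(E_6)=4 .
$$

\begin{theorem}\label{th:main}
Suppose that \eqref{eq:ev} has no characteristic integrals, and let $(\g,\nabla,\nabla_t)$ be a primitive simple Lax pair for it over a curve $C$. Let $d=\dim\g$, and let $\kappa$ be the Killing form.
\begin{enumerate}
\item The curve $C$ is birational to a plane curve of degree at most $10\ell(\ell+1)$. In particular, its genus is less than $50\ell^2(\ell+1)^2$.
\item There are an effective divisor $E$ on $C$ of degree at most $10\ell(\ell+1)$, and an element $y\in\g$, such that the $e_a=\nabla^ay$, $0\le a<d$, form a basis of $\g$, and the functions
\begin{equation}\label{eq:inv}
\kappa(e_a,e_b),\qquad \kappa(\nabla e_a,e_b),\qquad \kappa([e_a,e_b],e_c)\qquad(0\le a,b,c<d)
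\end{equation}
lie in $\K\otimes H^0(C,\OO(E))$.
\item The operator $\nabla$ has at least one singular point, and the positions of its singular points do not depend on $u$. The sum of $\Irr(\nabla)$ over all isomorphism classes of primitive simple Lax pairs of \eqref{eq:ev} is at most $\ell$. In particular, there are at most $\ell$ such classes.
\item At each singular point, $\Irr_p(\nabla)\ge r_0(\g)$. Hence $r_0(\g)\le\ell$, that is, $\g$ has one of the types
$$
\begin{gathered}
A_n\ (n\le2\ell),\qquad B_n,\ C_n\ (n\le\ell),\qquad D_n\ (n\le\ell+1),\\
G_2,\ D_4\ (\ell\ge2),\qquad F_4,\ E_6\ (\ell\ge4),\qquad E_7\ (\ell\ge7),\qquad E_8\ (\ell\ge8).
\end{gathered}
$$
Each of these types occurs for some equation in $\ell$ unknowns without characteristic integrals.
\end{enumerate}
\end{theorem}

The functions \eqref{eq:inv} determine $(\g,\nabla)$ by universal rational formulas, and the pairs $(C,E)$ of bounded genus and degree form finitely many algebraic families. Thus, \emph{for each $\ell$, all these Lax operators are obtained, up to gauge equivalence, from finitely many algebraic families by substituting differential functions for finitely many coefficients}. The bounds do not depend on the order of the equation, or on the differential order of $U$. The equations admitting a given Lax operator are then found from a linear condition (Remark \ref{rem:linear}).

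The theorem applies to the semisimple part of an arbitrary matrix Lax pair \eqref{eq:lax} (Proposition \ref{prop:general}). Some hypothesis on the equation is needed, since for $du/dt=u'$ any $\nabla$ forms a Lax pair with $\nabla_t=\nabla$. We also obtain the following consequence, with no assumption on the form of $U$.

\begin{theorem}\label{th:cons}
Under the assumptions of Theorem \ref{th:main}, equation \eqref{eq:ev} has infinitely many integrals of motion $\tint h_n\in\K/\partial\K$ with linearly independent variational derivatives.
\end{theorem}

Let us compare this with earlier work. The symmetry approach gives lists of integrable equations of low order with few components \cite{MSS}. For arbitrary order, Sanders and Wang \cite{SW} classified the scalar homogeneous polynomial equations. Recently Mikhailov, Novikov and Wang \cite{MNW} found the possible dispersion laws of two-component polynomial systems of odd order, and classified the homogeneous hierarchies starting at order $3$ or $5$. Their non-triangular S-integrable systems have Lie algebras $A_3$, $A_4$, $B_2$, $G_2$ and $D_4$, in agreement with (d) for $\ell=2$. These results start from symmetries, whereas ours start from a Lax pair.

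Zakharov and Mikhailov \cite{ZM} observed that the Riemann--Roch theorem obstructs the naive Lax ansatz on curves of higher genus. Krichever \cite{Kr} overcame this obstruction in every genus, with a number of fields that grows with the genus. Igonin and Manno \cite{IM} describe the zero-curvature representations of a given equation by means of infinite-dimensional Lie algebras. We know of no earlier bound on the genus, the degree or the Lie algebra that is valid for all $\ell$.

Our bound on the genus is certainly not optimal. We assume that the parameter enters algebraically, and we neither list the admissible substitutions nor prove that an equation with higher symmetries has a Lax pair.

The paper is organized as follows. In Section \ref{sec:1} we attach to a Lax operator a canonical connection along the variables $u_i^{(n)}$, and we estimate the irregularity from below. Here we use the characteristic elements of Marvan \cite{M} and Sakovich \cite{S1}, and an inequality of Kamgarpour \cite{Ka}, which was applied in a similar way to formal connections in \cite{KS}.

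In Section \ref{sec:2} we bound the irregularity from above. The main point is that the functions on $C$ are exactly the rational recursion operators of a simple factor of the adjoint linearized equation. The proof rests on Gabber's involutivity theorem \cite{G}. The link between spectral parameters and recursion operators is classical in examples; see \cite{S2}.

In Section \ref{sec:3} we bound the degree and the genus. Sakovich's cyclic bases are generated by the $\chi_i$, whose degree in $\lambda$ can be arbitrarily large. We use instead the last non-zero component of the curvature of the canonical connection, and show that its degree is bounded. Section \ref{sec:4} treats the Drinfeld--Sokolov examples, arbitrary matrix Lax pairs, and Theorem \ref{th:cons}.

\section{Lax pairs over a field of differential functions.}\label{sec:1}

\subsection{The vertical connection.}

The field $\F$ is the field of fractions of $\K\otimes_\CC\CC(C)$. We extend $\partial$, $D$ and $\partial_{i,n}=\partial/\partial u_i^{(n)}$ to $\F$ by letting them kill $\CC(C)$. Then the kernel of $\partial$ is $\CC(C)$, and $[\partial_{i,n},\partial]=\partial_{i,n-1}$, where $\partial_{i,-1}=0$.

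Let $V$ be a finite-dimensional vector space over $\F$. A \emph{connection} on $V$ over a derivation of $\F$ is an additive operator satisfying the Leibniz rule with respect to that derivation. A \emph{Lax operator} is a connection $\nabla$ over $\partial$. A \emph{Lax pair} consists of $\nabla$ and a connection $\nabla_t$ over $D$ commuting with it. Connections act on $\End V$ by commutators. A linear map is \emph{horizontal} if it intertwines the Lax operators.

\begin{lemma}\label{lem:vert}
Let $\nabla$ be a Lax operator on $V$.
\begin{enumerate}
\item There are unique connections $\nabla_{i,n}$ over $\partial_{i,n}$, $n\ge0$, and linear operators $\nabla_{i,-1}=\chi_i$, such that each vector is killed by almost all $\nabla_{i,n}$, and
\begin{equation}\label{eq:rec}
[\nabla_{i,n},\nabla]=\nabla_{i,n-1},\qquad n\ge0 .
\end{equation}
If $\nabla=\partial+U$ in some basis, then
\begin{equation}\label{eq:chi}
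\chi_i=\sum_{n\ge0}(-\nabla)^n(\partial_{i,n}U).
\end{equation}
\item The operators $\nabla_{i,n}$, $n\ge-1$, preserve $\nabla$-stable subspaces, commute with horizontal maps, and are compatible with tensor products.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nabla_{i,n}=\partial_{i,n}+A_{i,n}$. The conditions say that $A_{i,n}=0$ for large $n$, and that $A_{i,n-1}=\partial_{i,n}U-\nabla A_{i,n}$. This proves (a). The assertions of (b) are clear for large $n$, when $\nabla_{i,n}$ kills the finitely many vectors involved. They follow for all $n$ from \eqref{eq:rec}, by descending induction.
\end{proof}

For a derivation $Y=\sum y_{i,n}\partial_{i,n}$ put $\nabla_Y=\sum y_{i,n}\nabla_{i,n}$, the sums being over $n\ge0$. By \eqref{eq:rec},
\begin{equation}\label{eq:Y}
[\nabla_Y,\nabla]=\nabla_{[Y,\partial]}+\sum_iY(u_i)\chi_i .
\end{equation}
The next lemma is due to Marvan \cite{M}.

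\begin{lemma}\label{lem:cosym}
For any Lax pair, the $\chi_i$ satisfy the adjoint linearization of \eqref{eq:ev}:
\begin{equation}\label{eq:cosym}
\nabla_t\chi_j+\sum_{i,n}(-\nabla)^n\big((\partial_{j,n}P_i)\chi_i\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_n=[\partial_{j,n},D]$ and $R_n=[\nabla_{j,n},\nabla_t]-\nabla_{Y_n}$, for $n\ge-1$. The operators $R_n$ are linear, they vanish for large $n$, and $R_{-1}=-\nabla_t\chi_j$. We have $[Y_n,\partial]=Y_{n-1}$ and $Y_n(u_i)=\partial_{j,n}P_i$. Hence the Jacobi identity and \eqref{eq:Y} give $R_{n-1}=-\nabla R_n+\sum_i(\partial_{j,n}P_i)\chi_i$ for $n\ge0$. Iterating, we get \eqref{eq:cosym}.
\end{proof}

\begin{remark}\label{rem:linear}
Write $\nabla_t=\nabla_D+w$, with $w\in\End V$. By \eqref{eq:Y}, the condition $[\nabla_t,\nabla]=0$ reads $\sum_iP_i\chi_i=\nabla w$. This linear condition describes all the equations with a given Lax operator \cite{S1}.
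\end{remark}

\subsection{Simple Lax operators and their spectral curves.}

Let $\g$ be an absolutely simple Lie algebra over $\F$, and let $\nabla$ be a Lax operator on $\g$ which is a derivation of the bracket. By Lemma \ref{lem:vert}(b), all $\nabla_{i,n}$ are derivations. The $\F$-linear derivations of $\g$ are inner, so we may regard $\chi_i$ as an element of $\g$.

\begin{definition}
The Lax operator $(\g,\nabla)$ is \emph{simple} if the elements $\nabla^a\chi_i$, $a\ge0$, generate the Lie algebra $\g$. A Lax pair is simple if its Lax operator is simple and $\nabla_t$ is a derivation of the bracket.
\end{definition}

Part (a) of the next lemma shows that this agrees with the definition in the Introduction.

\begin{lemma}\label{lem:simple}
Let $(\g,\nabla)$ be simple.
\begin{enumerate}
\item The only $\nabla$-stable $\F$-subspaces of $\g$ are $0$ and $\g$. In particular, the $\nabla^a\chi_i$ span $\g$.
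\item The horizontal endomorphisms of $\g$ are the multiplications by elements of $\CC(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vert}(b), a $\nabla$-stable subspace is stable under $\ad\chi_i$, hence under $\ad\nabla^a\chi_i$, so it is an ideal. Likewise a horizontal endomorphism commutes with $\ad\g$. So it is a scalar, and this scalar is killed by $\partial$.
\end{proof}

For a subfield $\CC\subset k\subset\CC(C)$, let $\K k$ be the subfield of $\F$ generated by $\K$ and $k$.

\begin{definition}
A simple Lax operator is \emph{defined over} $k$ if $\g$ has a basis in which the structure constants and the matrix of $\nabla$ have entries in $\K k$. Its parameter is \emph{removable} if it is defined over $\CC$. It is \emph{primitive} if it is not defined over any $k\ne\CC(C)$.
\end{definition}

\begin{lemma}\label{lem:descent}
Let $(\g,\nabla)$ be simple.
\begin{enumerate}
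\item If in some basis the matrix of $\nabla$ has entries in $\K k$, then $\nabla$ is defined over $k$. The $\K k$-span of the $\nabla^a\chi_i$ is then a form of $\g$, and for a Lax pair it is stable under $\nabla_t$.
\item If the parameter is not removable, then $\nabla$ is the pull-back of a primitive simple Lax operator. The same holds for Lax pairs.
\item If the parameter is not removable, then $\g$ contains no non-zero $\nabla$-stable $\K$-subspace of finite dimension over $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:chi}, the matrices of $\ad\nabla^a\chi_i$ in the given basis have entries in $\K k$, and they span $\ad\g$. Hence their $\K k$-span is $\ad\g\cap\Mat_d(\K k)$, which is a $\nabla$-stable form of $\ad\g\simeq\g$. It is stable under $\nabla_t$ by \eqref{eq:cosym}.

(b) Choose a basis of $\g$ among the $\nabla^a\chi_i$. By (a), $\nabla$ is defined over $k$ if and only if its matrix in this basis has entries in $\K k$. One entry is not in $\K$, and its degree bounds $[\CC(C):k]$. Take $k$ for which this index is maximal, and the form provided by (a).

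(c) Suppose that $V_0$ is a minimal such subspace. It is a simple $\K[\partial]$-module. Its endomorphisms have constant eigenvalues, so they are complex scalars. Therefore the kernel of the multiplication map $V_0\otimes_\CC\CC(C)\to\g$, being a submodule, equals $V_0\otimes I$ for a subspace $I\subset\CC(C)$. Clearly $I=0$. Clearing denominators, we see that $\F\otimes_\K V_0\to\g$ is injective, and it is surjective by Lemma \ref{lem:simple}(a). By (a), the parameter is removable.
\end{proof}

\subsection{Singular points.}

A $\K$-point of $C$ is \emph{constant} if it is a complex point, and \emph{movable} otherwise. The completion of $\F$ at a point $p$ is $\K((z))$. If $p$ is constant, we take $z\in\CC(C)$. If $p$ is movable, we take $z=f-\gamma$, where $f\in\CC(C)\setminus\CC$ and $\gamma=f(p)\in\K\setminus\CC$. In both cases $\partial$, $D$ and $\partial_{i,n}$ extend by continuity and preserve $\K[[z]]$.

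Put $V_p=\K((z))\otimes_\F V$. A Lax operator is \emph{regular} at $p$ if it preserves a $\K[[z]]$-lattice in $V_p$, and \emph{singular} otherwise. There are finitely many singular points, since they are among the poles of $U$.

\begin{lemma}\label{lem:regular}
A $\nabla$-stable lattice in $V_p$ is stable under all $\nabla_{i,n}$, $n\ge-1$.
\end{lemma}

\begin{proof}
The lattice has a basis contained in $V$, so it is stable under $\nabla_{i,n}$ for large $n$. Now apply \eqref{eq:rec}.
\end{proof}

We recall the formal reduction at a constant point \cite{T}.

\begin{lemma}\label{lem:turr}
Let $p$ be constant. For some $e\ge1$ there is a decomposition into $\nabla$-stable subspaces
$$
\K((z^{1/e}))\otimes V_p=\bigoplus_\varphi V_\varphi,\qquad\varphi\in z^{-1/e}\K[z^{-1/e}],
$$
such that $\nabla-\varphi$ preserves a lattice in $V_\varphi$. It is unique and is respected by horizontal maps.
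\end{lemma}

\begin{proof}
Choose a cyclic vector $v$, with equation $\nabla^nv+\sum_{a=1}^nc_a\nabla^{n-a}v=0$. Let $s\ge0$ be the least rational number such that no $z^{as}c_a$ has a pole. If $s=0$, then $\nabla$ is regular. Otherwise, after adjoining $z^s$, the operator $z^s\nabla$ preserves the lattice spanned by the $(z^s\nabla)^av$. Its reduction is $\K$-linear and not nilpotent.

If the reduction has several eigenvalues, the space splits accordingly by successive approximations, and we use induction on $n$. If it has a single eigenvalue $c$, then $c_1$ has a pole of order $s$, so $s$ is an integer. Replacing $\nabla$ by $\nabla-cz^{-s}$ lowers $s$, and this can happen only finitely many times.

The last assertion holds because $V_\varphi$ consists of the vectors $v$ for which the sequence $(\nabla-\varphi)^av$ is bounded.
\end{proof}

Let $\deg\varphi$ be the order of the pole of $\varphi$ in $z$, with $\deg0=0$. The \emph{slope} and the \emph{irregularity} at $p$ are
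$$
s_p=\max_{V_\varphi\ne0}\deg\varphi,\qquad \Irr_p=\sum_\varphi\deg\varphi\cdot\dim V_\varphi .
$$
They are positive exactly at the singular points. Note that $z^{s_p}\nabla$ preserves a lattice. The sum of the $V_\varphi$ with $\varphi\ne0$ is Galois invariant, so it comes from a $\nabla$-stable direct summand $V_p^{\rm irr}$ of $V_p$.

\begin{lemma}\label{lem:dim}
The action of $\nabla$ makes $V_p^{\rm irr}$ a vector space of dimension $\Irr_p$ over the skew field $\K((\partial^{-1}))$, and its subspaces are closed in the $z$-adic topology. In particular, $\Irr_p$ is an integer.
\end{lemma}

\begin{proof}
Let $\varphi\ne0$, and let $L\subset V_\varphi$ be a lattice stable under $\nabla-\varphi$. The operator $\varphi^{-1}\nabla=1+\varphi^{-1}(\nabla-\varphi)$ is bijective on each $z^{j/e}L$. So $\nabla$ is invertible, and $\nabla^nL=\varphi^nL$ for all $n\in\ZZ$. Hence series in $\nabla^{-1}$ converge, and a $\K$-basis of $L/\varphi^{-1}L$ lifts to a basis of $V_\varphi$ over $\K((\partial^{-1}))$, which defines the same topology. It has $e\deg\varphi\cdot\dim V_\varphi$ elements. Finally, $\bigoplus_{\varphi\ne0}V_\varphi=\bigoplus_{j=0}^{e-1}z^{j/e}V_p^{\rm irr}$ is a sum of $e$ copies of $V_p^{\rm irr}$.
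\end{proof}

\subsection{The irregularity and the root system.}

Let $\Phi$ be an irreducible root system of rank $r$. For a linear function $x\neq0$ on its span, let $N(x)$ be the number of roots on which $x$ does not vanish. We use the following result.

\begin{theorem}[{\cite[Theorem 2]{Ka}}, see also \cite{KS}]\label{th:kam}
If $x$ is an eigenvector of an element of the Weyl group, with eigenvalue of order $b$, then $N(x)\ge br$. Equality holds only if $b$ is the Coxeter number.
\end{theorem}

\begin{proposition}\label{prop:lower}
Let $(\g,\nabla)$ be a simple Lax operator, with $\g$ of rank $r$ and dimension $d$. At a constant singular point $p$,
$$
\Irr_p\ge r_0(\g),\qquad d\,s_p\le\frac{r+2}{2}\,\Irr_p .
$$
\end{proposition}

\begin{proof}
The bracket is horizontal, so Lemma \ref{lem:turr} gives a grading $\bigoplus\g_\varphi$ by a torsion-free group. It is the weight decomposition for a torus of inner automorphisms, with centralizer $\g_0$. Choose a Cartan subalgebra of $\g_0$ defined over $\K((z))$, and enlarge $e$ so that it splits. It is a Cartan subalgebra of the whole algebra. Each root space lies in some $\g_{\varphi_\alpha}$, and the map $\alpha\mapsto\varphi_\alpha$ is additive.

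A generator $\tau$ of the Galois group acts on the roots by an automorphism $w$ of the root system, and $\varphi_{w\alpha}=\tau\varphi_\alpha$. Let $x(\alpha)$ be the coefficient of $z^{-s_p}$ in $\varphi_\alpha$. Then $x$ is an eigenvector of $w$, with eigenvalue $\varepsilon$ whose order $b$ is the denominator of $s_p$. Composing with a suitable $\CC$-linear map $\K\to\CC$, we may take $x$ complex without changing $N(x)$. By definition,
\begin{equation}\label{eq:N}
\Irr_p\ge s_pN(x)\ge N(x)/b .
\end{equation}

The roots killed by $x$ form a proper Levi subsystem. Hence $N(x)$ is at least
$$
2r,\quad 4r-2,\quad 4r-2,\quad 4r-4,\quad 10,\quad 30,\quad 32,\quad 54,\quad 114
$$
in types $A_r$, $B_r$, $C_r$, $D_r$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ respectively. In all cases $d\le(r+2)N(x)/2$, which gives the second inequality.

Since $\Irr_p$ is an integer, for the first inequality it suffices to show that $N(x)/b>r_0(\g)-1$. If there are no non-trivial diagram automorphisms, this is Theorem \ref{th:kam}. In type $A_r$ we apply that theorem to $w^2$, and get $N(x)/b\ge r/2$. In type $D_4$ we apply it to $w^2$ or $w^3$, and get $N(x)/b\ge4/3$.

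In type $E_6$ we may assume that $-w$ is in the Weyl group. If $b'$ is the order of $-\varepsilon$, then $N(x)\ge6b'\ge3b$. The first inequality is strict unless $b'=12$, and the second is strict unless $b'$ is odd. So $N(x)/b>3$.

In type $D_r$, $r\ge5$, the automorphism $w$ is a signed permutation of the coordinates $x_1,\dots,x_r$. Let $c$ be the order of $\varepsilon^2$, so that $b\le2c$, and let $k$ be the number of non-zero coordinates. The multiset of the $x_i^2$ is invariant under multiplication by $\varepsilon^2$. Hence $c\le k\le r$, and each non-zero value has multiplicity at most $k/c$. Counting the non-zero numbers $\pm x_i\pm x_j$, we find
$$
N(x)\ge4k(r-k)+2k(k-1)-k(k/c-1)=4kr-2k^2-k-k^2/c .
$$
The right side is concave in $k$. For $k=c$ it equals $2c(2r-c-1)\ge2c(r-1)$. For $k=r$, its difference with $2c(r-1)$ is concave in $c$, and equals $(r-1)(r-2)$ for $c=1$ and $0$ for $c=r$. Thus $N(x)\ge2c(r-1)\ge b(r-1)$.
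\end{proof}

\section{The bound on the irregularity.}\label{sec:2}

\subsection{Characteristic integrals.}\label{sec:char}

Let $\D=\K[\partial_x,\partial_t]$ be the ring of differential operators in two commuting symbols, which act on $\K$ as $\partial$ and $D$. Filter it by total order, and denote principal symbols by $\sigma$. Then $\gr\D$ is a polynomial ring in two variables over $\K$.

Let $\T$ be the $\D$-module with generators $\psi_1,\dots,\psi_\ell$ and relations
\begin{equation}\label{eq:T}
\partial_t\psi_j+\sum_{i,n}(-\partial_x)^n\big((\partial_{j,n}P_i)\psi_i\big)=0 .
\end{equation}
It is free of rank $\ell$ over $\K[\partial_x]$. Thus it is infinite-dimensional over $\K$, and each of its elements is killed by a non-zero operator. So its characteristic variety, the support of $\gr\T$ for a good filtration, is a finite union of lines in $\K^2$.

\begin{definition}
A non-zero operator $\xi=a\partial_x+b\partial_t$, with $a,b\in\K$, is \emph{characteristic} if $\sigma(\xi)$ vanishes on one of these lines. A \emph{characteristic integral} is an element $\gamma\in\K\setminus\CC$ such that $\xi(\gamma)=0$ for some characteristic $\xi$.
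\end{definition}

\begin{example}\label{ex:disp}
Suppose that \eqref{eq:ev} has order $n\ge2$ and that the matrix $(\partial_{j,n}P_i)$ is invertible. By \eqref{eq:T}, $\sigma(\partial_x)^n$ kills $\gr\T$. So the characteristic operators are the multiples of $\partial_x$, and there are no characteristic integrals.
\end{example}

In the rest of Section \ref{sec:2} we assume that there are no characteristic integrals. We shall use two facts. First, if $M$ is a subquotient of $\T$ with a good filtration, then $\gr M$ is killed by a product of symbols of characteristic operators. The second is Gabber's theorem.

\begin{theorem}[\cite{G}]\label{th:gabber}
Let $A$ be a $\ZZ$-filtered ring such that $\gr A$ is a commutative Noetherian $\mathbb Q$-algebra. Let $M$ be a filtered $A$-module such that $\gr M$ is finitely generated. Then each minimal prime of the support of $\gr M$ is closed under the Poisson bracket of $\gr A$.
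\end{theorem}

For a simple Lax pair, $\D$ acts on $\g$ through $\nabla$ and $\nabla_t$. By Lemma \ref{lem:cosym}, $\psi_i\mapsto\chi_i$ defines a homomorphism $\T\to\g$. We denote its image by $T$. It spans $\g$ over $\F$.

\subsection{Absence of movable singularities.}

\begin{proposition}\label{prop:movable}
Let $(V,\nabla,\nabla_t)$ be a Lax pair such that $V$ is spanned over $\F$ by the image $T$ of a $\D$-homomorphism $\T\to V$. Then $\nabla$ is regular at every movable point.
\end{proposition}

\begin{proof}
Let $z=f-\gamma$ be the parameter at a movable point $p$, and let $T_j$ be a good filtration of $T$. The module $L=\K[[z]]\,T\subset V_p$ over the ring $\K[[z]][\partial_x,\partial_t]$ is filtered by $L_j=\K[[z]]\,T_j$, and $\gr L$ is a quotient of $\K[[z]]\otimes_\K\gr T$.

Suppose that a minimal prime $\mathfrak p$ of the support of $\gr L$ does not contain both $\sigma(\partial_x)$ and $\sigma(\partial_t)$. For large $j$ the $L_j$ are lattices, so $L_{j+1}/L_j$ is killed by a power of $z$. Hence $z\in\mathfrak p$. Also $\sigma(\xi)\in\mathfrak p$ for some characteristic $\xi$. By Theorem \ref{th:gabber}, $\mathfrak p$ contains
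$$
\{\sigma(\xi),z\}=-\xi(\gamma)\in\K .
$$
So $\xi(\gamma)=0$, and $\gamma$ is a characteristic integral, a contradiction. Therefore $\sigma(\partial_x)$ and $\sigma(\partial_t)$ are nilpotent on $\gr L$. Thus $L=L_j$ for large $j$, and this is a $\nabla$-stable lattice.
\end{proof}

\subsection{Rational recursion operators.}

Fix $c_0\in\CC$ such that $\eta=\partial_t+c_0\partial_x$ is not characteristic. If $M$ is a subquotient of $\T$, then $\gr M$ is finitely generated over $\K[\sigma(\eta)]$. Hence, for a good filtration,
\begin{equation}\label{eq:good}
M_{j+1}=M_j+\eta M_j\quad\text{for all large }j,
\end{equation}
and $M$ is finitely generated over $\K[\eta]$.

Let $Q$ be the skew field of fractions of $\K[\eta]$. For a $\D$-module $M$, the localization $M_Q=Q\otimes_{\K[\eta]}M$ is a module over $Q[\partial_x]$, where $\partial_x$ differentiates the coefficients. We think of its endomorphisms as the rational recursion operators of $M$.

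\begin{proposition}\label{prop:PI}
Let $M$ be a subquotient of $\T$ such that $M_Q$ is a simple $Q[\partial_x]$-module. Then the division algebra $\End(M_Q)$ is finite-dimensional over its center.
\end{proposition}

\begin{proof}
Let $\E=\K((\eta^{-1}))\supset Q$ and $\E_0=\K[[\eta^{-1}]]$. The $\E[\partial_x]$-module $\widehat M=\E\otimes_QM_Q$ is finite-dimensional over $\E$. Let $Y$ be a simple quotient of it. We shall prove that the division algebra $\End Y$ is commutative. This suffices. Indeed, $\End(M_Q)$ acts faithfully on the largest quotient of $\widehat M$ of the form $Y^n$. So it embeds in a matrix algebra over a field, and Kaplansky's theorem on division algebras with a polynomial identity applies.

In this proof a lattice is an $\E_0$-lattice. Take $j$ large, and let $L_0\subset Y$ be the lattice generated by the image of $M_j$. Let $\Xi$ be a product of $m$ characteristic operators whose symbol kills $\gr M$. By \eqref{eq:good},
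\begin{equation}\label{eq:L0}
\partial_xL_0\subset\eta L_0,\qquad \Xi L_0\subset\eta^{m-1}L_0 .
\end{equation}

Call $X\in\End Y$ \emph{bounded} if for each $v\in Y$ the vectors $X^nv$, $n\ge0$, lie in a lattice. Call it \emph{small} if they tend to $0$. The vectors with either property form a submodule, so it is enough to check the property for one $v\ne0$.

\smallskip
\emph{Step 1. If $X$ is bounded, then $X-c$ is small for some $c\in\CC$.}
The sum $L=\sum_{n\ge0}X^nL_0$ is an $X$-stable lattice which also satisfies \eqref{eq:L0}. Filter $Y$ by the $\eta^nL$, $n\in\ZZ$. It becomes a filtered module over $\E[\partial_x][\theta]$, where $\eta$ and $\partial_x$ have order $1$, and $\theta$ is a central variable of order $0$ acting as $X$. The associated graded ring is $\K[\sigma(\eta)^{\pm1},\sigma(\partial_x),\theta]$, and
$$
\gr Y=\K[\sigma(\eta)^{\pm1}]\otimes_\K\bar L,\qquad \bar L=L/\eta^{-1}L .
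$$
Let $(a,\gamma)\in\K^2$ be a joint eigenvalue of $\eta^{-1}\partial_x$ and $X$ on $\bar L$, and put $\xi=\partial_x-a\eta$. Then $(\sigma(\xi),\theta-\gamma)$ is a minimal prime of the support of $\gr Y$. It contains $\sigma(\Xi)$, so $\xi$ is characteristic. By Theorem \ref{th:gabber}, $\xi(\gamma)=0$. Hence $\gamma\in\CC$.

Now $X-\gamma$ is an endomorphism of $Y$ which is not invertible on $\bar L$. Apply Fitting's lemma to the modules $L/\eta^{-n}L$ and pass to the limit. This gives $v\ne0$ with $(X-\gamma)^nv\to0$.

\smallskip
\emph{Step 2. If $X\ne0$, then either $X$ is bounded or $X^{-1}$ is small.}
For $v\ne0$, take a relation $\sum_ja_jX^jv=0$ with $a_j\in\E_0$, not all in $\eta^{-1}\E_0$. Choose $c\in\CC$ such that $X\ne c$ and $\sum_ja_jc^j$ is a unit of $\E_0$. Rewrite the relation in powers of $X-c$. Its constant term is a unit, so $(X-c)^{-1}$ satisfies a monic equation over $\E_0$ on the vector $v$, and is therefore bounded. By Step 1, $(X-c)^{-1}=c'+S$, with $c'\in\CC$ and $S$ small. If $c'\ne0$, the geometric series shows that $X$ is bounded. If $c'=0$, then $X^{-1}=S(1+cS)^{-1}$ is small.

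\smallskip
\emph{Step 3.} For $X\ne0$ and a lattice $L$, put
$$
\nu(X)=\dim_\K L/(L\cap XL)-\dim_\K XL/(L\cap XL),\qquad\nu(0)=\infty .
$$
This does not depend on $L$, and $\nu(XX')=\nu(X)+\nu(X')$. We have $\nu\ge0$ on bounded elements and $\nu>0$ on small ones. By Step 2, $X$ is bounded if and only if $\nu(X)\ge0$. Since $1+X$ is bounded together with $X$, it follows that $\nu$ is a valuation.

If $\nu$ is trivial, then $\End Y=\CC$ by Step 1. Otherwise let $\pi$ have the least positive value. By Step 1, from any $X\ne0$ one can subtract some $c\pi^n$, with $c\in\CC$, so as to increase $\nu$. Hence $\CC[\pi^{\pm1}]$ is dense in $\End Y$, which is therefore commutative.
\end{proof}

\subsection{The spectral curve as a field of recursion operators.}

Let $(\g,\nabla,\nabla_t)$ be a primitive simple Lax pair. Choose a non-zero $\D$-submodule $M\subset T$ of the least possible rank over $\K[\eta]$, and let
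$$
N=\CC(C)\,M\subset\g .
$$
This is a union of $\D$-submodules that are finitely generated over $\K[\eta]$. The $\K[\eta]$-torsion of each of them is a finite-dimensional $\D$-submodule, so it vanishes by Lemma \ref{lem:descent}(c). Thus $N\subset N_Q$. A non-zero submodule of $M_Q$ meets $M$, so $M_Q$ is simple by the choice of $M$.

\begin{theorem}\label{th:rec}
We have $N_Q=M_Q$ and $\End(M_Q)=\CC(C)$. In particular, for each $f\in\CC(C)$ the space $(M+fM)/M$ is finite-dimensional over $\K$.
\end{theorem}

\begin{proof}
We first show that $N_Q$ is finite-dimensional over $Q$. Fix a basis of $\g$ and a finite set of generators of $M$ over $\K[\eta]$. Let $A$ be an effective divisor over $\K$ bounding the poles of the coordinates of these generators and of the matrix of $\eta$. If $v$ is a generator, the poles of $\eta^av$ are bounded by $(a+1)A$. Suppose that $f_1v_1,\dots,f_nv_n$ are independent over $\K[\eta]$, where the $v_j$ are generators and $f_j\in\CC(C)$. Then the $na$ vectors $f_j\eta^bv_j$, $0\le b<a$, are independent over $\K$. They lie in a space of dimension at most $d(a\deg A+{\rm const})$. Letting $a\to\infty$, we get $n\le d\deg A$.

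Thus $N_Q=\sum_ffM_Q$ is isomorphic to $M_Q^n$ for some $n$. By Proposition \ref{prop:PI}, the algebra $\End(N_Q)=\Mat_n(\End M_Q)$ is finite-dimensional over its center $Z$. It contains $\CC(C)$.

We claim that $\CC(C)$ is its own centralizer. Let $X$ commute with $\CC(C)$. The set $N^0=\{v\in N\mid Xv\in N\}$ is stable under $\D$ and $\CC(C)$, and it spans $N_Q$ over $Q$. The map $X:N^0\to\g$ is linear over $\K\otimes\CC(C)$, so it extends to a horizontal endomorphism of $\F N^0=\g$. By Lemma \ref{lem:simple}(b), $X\in\CC(C)$.

Hence $Z$ is a subfield of finite index in $\CC(C)$. By Tsen's theorem, $\End(M_Q)=Z$. A self-centralizing subfield of $\Mat_n(Z)$ has degree $n$. So, if $f_1,\dots,f_n$ is a basis of $\CC(C)$ over $Z$, the sum $N_Q=\sum_jf_jM_Q$ is direct.

Let $V_0$ be the $\K Z$-span of $M_Q\cap N$ in $\g$. It is $\nabla$-stable. Since $M_Q\cap N$ is a $\K\otimes Z$-module, clearing denominators shows that the sum $\F V_0=\sum_jf_jV_0$ is direct. This sum is $\g$, by Lemma \ref{lem:simple}(a). So a basis of $V_0$ over $\K Z$ is a basis of $\g$ over $\F$. By Lemma \ref{lem:descent}(a), $\nabla$ is defined over $Z$. Since $\nabla$ is primitive, $Z=\CC(C)$ and $n=1$.

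Finally, $(M+fM)/M$ is a finitely generated torsion $\K[\eta]$-module, so it is finite-dimensional.
\end{proof}

An \emph{isomorphism} of simple Lax pairs is an isomorphism of the curves, together with a compatible isomorphism of the Lie algebras intertwining $\nabla$ and $\nabla_t$. By Proposition \ref{prop:movable}, all singular points are constant, so $\Irr(\nabla)$ is defined.

\begin{theorem}\label{th:irr}
The sum of $\Irr(\nabla)$ over the isomorphism classes of primitive simple Lax pairs of \eqref{eq:ev} is at most $\ell$.
\end{theorem}

\begin{proof}
Let $\rk$ denote the rank over $\K[\partial_x]$. For one Lax pair, consider the projection
$$
\g\longrightarrow\bigoplus_p\g_p^{\rm irr},
$$
where $p$ runs over the singular points. By Lemma \ref{lem:dim}, the target has dimension $\Irr(\nabla)$ over $\K((\partial_x^{-1}))$. The image of $M$ spans a closed subspace of dimension at most $\rk M$. By Theorem \ref{th:rec}, $N/M$ is a torsion $\K[\partial_x]$-module, so this subspace contains the image of $N$. But $N$ is a $\K\otimes\CC(C)$-module containing a basis of $\g$. By weak approximation, it is dense in $\bigoplus_p\g_p$. Hence
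$$
\Irr(\nabla)\le\rk M .
$$

Next, the isomorphism class of $M_Q$ determines the Lax pair. Let $X:M_Q\to M'_Q$ be an isomorphism between the modules of two pairs. By Theorem \ref{th:rec}, it identifies the function fields of the two curves. As in the proof of that theorem, $X$ induces a non-zero $\F$-linear map $\g\to\g'$ intertwining $\nabla$ and $\nabla_t$. This map is bijective by Lemma \ref{lem:simple}(a). By Lemma \ref{lem:vert}(b), conjugation by it sends $\ad\nabla^a\chi_i$ to $\ad\nabla^a\chi_i'$. So it maps $\ad\g$ onto $\ad\g'$, and gives an isomorphism of Lax pairs.

Thus different Lax pairs give non-isomorphic composition factors $M_Q$ of $\T_Q$. If two subquotients of $\T$ have isomorphic localizations, then modulo finite-dimensional submodules they contain isomorphic submodules of finite codimension. So they have the same $\rk$. Pulling a composition series of $\T_Q$ back to $\T$, we conclude that the sum of the numbers $\rk M$ is at most $\rk\T=\ell$.
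\end{proof}

\section{The bounds on the degree and on the genus.}\label{sec:3}

\subsection{A cyclic vector of small degree.}

The irregularity is local, so by itself it says nothing about the genus. The global information comes from the commutativity of the partial derivatives $\partial_{i,n}$. No evolution equation is involved in this subsection.

\begin{lemma}\label{lem:last}
Let $(\g,\nabla)$ be a simple Lax operator. There are an integer $q\ge0$ and a non-zero $y\in\g$ such that:
\begin{enumerate}
\item $\nabla_{k,m}y=0$ for all $k$ and all $m>q$;
\item $\ad y$ is either one of the operators $\nabla_{i,m}$ with $m\ge q-1$, or a commutator of two of them.
\end{enumerate}
\end{lemma}

\begin{proof}
In a fixed basis, $\nabla_{i,m}=\partial_{i,m}$ for large $m$. So there is a least $q\ge0$ such that all the $\nabla_{i,m}$ with $m\ge q$ commute. By \eqref{eq:rec},
$$
[[\nabla_{i,q},\nabla_{k,m}],\nabla]=[\nabla_{i,q-1},\nabla_{k,m}]+[\nabla_{i,q},\nabla_{k,m-1}].
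$$
For $m>q$ the left side and the last term vanish. Hence
\begin{equation}\label{eq:comm}
[\nabla_{i,q-1},\nabla_{k,m}]=0\qquad(m>q).
\end{equation}
If $q=0$, take for $y$ a non-zero $\chi_i$. If $q\ge1$, the minimality of $q$ gives a non-zero commutator $[\nabla_{i,q-1},\nabla_{j,n}]$ with $n\ge q-1$. It is an $\F$-linear derivation of $\g$, so it equals $\ad y$ for some $y$. In both cases \eqref{eq:comm} shows that $\ad y$ commutes with $\nabla_{k,m}$ for $m>q$, which is (a).
\end{proof}

We have no control over $q$. The point of the next proof is that only a bounded range of indices near $q$ matters.

\begin{theorem}\label{th:degree}
Let $(\g,\nabla)$ be a simple Lax operator of dimension $d$, regular at all movable points. Put
$$
E=\sum_p\lfloor(9d+3)s_p\rfloor\,p .
$$
Let $y$ be as in Lemma \ref{lem:last}, and let $e_a=\nabla^ay$. Then $e_0,\dots,e_{d-1}$ is a basis of $\g$, and the functions \eqref{eq:inv} lie in $\K\otimes H^0(C,\OO(E))$. If $\nabla$ is primitive, then $H^0(C,\OO(E))$ generates the field $\CC(C)$.
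\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:simple}(a).

Let $p$ be a regular point, constant or movable. By Lemmas \ref{lem:regular} and \ref{lem:last}(b), a $\nabla$-stable lattice at $p$ is stable under $\ad y$, hence under all $\ad e_a$. The functions \eqref{eq:inv} are traces of polynomials in these operators, so they have no pole at $p$.

Let $p$ be a singular point, and let $s=s_p$. We work over $\K[[z^{1/e}]]$, with $e$ as in Lemma \ref{lem:turr}. Since $z^s\nabla$ preserves some lattice, the span $L$ of all the vectors $(z^s\nabla)^ay=z^{as}e_a$, $a\ge0$, is a lattice stable under $z^s\nabla$. If the image of one of these vectors in $L/z^{1/e}L$ is a combination of the preceding ones, then so are all the following ones. Hence, by Nakayama's lemma, the vectors $z^{as}e_a$ with $0\le a<d$ form a basis of $L$.

By \eqref{eq:rec}, $\nabla_{k,m}e_{a+1}=\nabla\nabla_{k,m}e_a+\nabla_{k,m-1}e_a$. So Lemma \ref{lem:last}(a) gives
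$$
\nabla_{k,m}e_a=0\qquad(m>q+a).
$$
Therefore $L$ is stable under $\nabla_{k,m}$ for $m\ge q+d$. Taking commutators with $z^s\nabla$, we see that it is stable under $z^{js}\nabla_{k,q+d-j}$ for $0\le j\le d+1$. Thus
$$
z^{(d+1)s}\,\nabla_{k,m}L\subset L\qquad(m\ge q-1).
$$
By Lemma \ref{lem:last}(b), $L$ is stable under $z^{(2d+2)s}\ad y$, hence under $z^{(2d+2+a)s}\ad e_a$ for all $a$. Taking traces, we find that the pole of $\kappa(e_a,e_b)$ has order at most $(4d+4+a+b)s$, and that of $\kappa([e_a,e_b],e_c)$ has order at most $(6d+6+a+b+c)s$. For the functions \eqref{eq:inv} these numbers do not exceed $(9d+3)s$. This proves the second assertion.

The matrix $\big(\kappa(e_a,e_b)\big)_{a,b<d}$ is invertible. So the structure constants and the matrix of $\nabla$ in our basis are rational expressions in the functions \eqref{eq:inv}. Hence $\nabla$ is defined over the field generated by $H^0(C,\OO(E))$, which proves the last assertion.
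\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}

By Proposition \ref{prop:movable}, all singular points are constant, so Theorem \ref{th:degree} applies. Since $H^0(C,\OO(E))$ generates $\CC(C)$, we have $E\ne0$. So there is a singular point. The irregularity is then a positive integer, and Theorem \ref{th:irr} completes the proof of (c).

Proposition \ref{prop:lower} gives $r_0(\g)\le\Irr_p\le\ell$. This is the first part of (d); the examples are given in Section \ref{sec:DS}. In particular, the rank $r$ of $\g$ is at most $2\ell$. The second inequality of Proposition \ref{prop:lower} now gives
$$
d\sum_ps_p\le\frac{r+2}{2}\,\Irr(\nabla)\le\ell(\ell+1).
$$
Since $d\ge3$, we have $9d+3\le10d$. Hence $\deg E\le10\ell(\ell+1)$, and (b) follows from Theorem \ref{th:degree}.

Finally, the linear system of $E$ maps $C$ birationally onto a projective curve of degree at most $\deg E$. A general projection gives a plane model of the same degree. So the genus is at most $(\deg E-1)(\deg E-2)/2$, which proves (a). \qed

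\begin{remark}
Primitivity matters even for Lax pairs found in practice. The vector Landau--Lifshitz system of Golubchik and Sokolov, for a unit vector with $n$ components, has a Lax pair on a curve $\lambda_i^2-\lambda_j^2=r_j-r_i$ of genus $1+(n-3)2^{n-2}$; see \cite{GS}, \cite{ILMT}. The changes of sign of the $\lambda_i$ are compensated by diagonal gauge transformations, so this pair descends to a twisted form over the projective line. By Theorem \ref{th:main}(a), a descent to a smaller curve must exist whenever the genus is this large compared with $\ell$.
\end{remark}

\section{Examples and applications.}\label{sec:4}

\subsection{The Drinfeld--Sokolov hierarchies.}\label{sec:DS}

We show that every type with $r_0\le\ell$ occurs. Let $\mathfrak a$ be a complex simple Lie algebra of that type, and choose a diagram automorphism with $r_0$ orbits. The corresponding Coxeter automorphism, of order $m$, defines a grading $\mathfrak a=\bigoplus_{j\in\ZZ/m}\mathfrak a_j$ with the following properties \cite{DS}. The subalgebra $\mathfrak a_0$ is abelian of dimension $r_0$. The algebra $\mathfrak a$ is generated by $r_0+1$ weight vectors of $\mathfrak a_0$ in $\mathfrak a_1$, with distinct non-zero weights. Their sum $\Lambda$ is semisimple, and its centralizer meets $\mathfrak a_0$ trivially.

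Let $u$ be the generic element of $\mathfrak a_0$. The modified Drinfeld--Sokolov hierarchy \cite{DS} contains an equation with Lax pair
$$
\nabla=\partial+u+\lambda\Lambda,\qquad
\nabla_t=D+\lambda^{m+1}\Lambda+\sum_{j=0}^m\lambda^jW_j ,
$$
where $W_j$ is an $\mathfrak a_j$-valued differential polynomial of weight $m+1-j$, and $u^{(n)}$ has weight $n+1$. Modulo non-linear terms, the zero-curvature condition gives $W_m=u$ and $[\Lambda,W_{j-1}]=-\partial W_j$ for $1\le j\le m$, while $Du=\partial W_0$. The operator $(\ad\Lambda)^m$ is invertible on $\mathfrak a_0$, so the equation is
$$
\frac{du}{dt}=(-1)^m(\ad\Lambda)^{-m}u^{(m+1)}+\text{terms of lower order}.
$$
Add $\ell-r_0$ equations $dv_j/dt=v_j^{(m+1)}$. By Example \ref{ex:disp}, the resulting system has no characteristic integrals.

The non-zero $\chi_i$ form a basis of $\mathfrak a_0$, and $\nabla\chi_i=\lambda[\Lambda,\chi_i]$. These elements generate $\F\otimes\mathfrak a$, so the Lax pair is simple. Since $\Lambda$ is not nilpotent, $\nabla$ is singular at $\lambda=\infty$, so the parameter is not removable. Lemma \ref{lem:descent}(b) now gives a primitive simple Lax pair of the required type.

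\subsection{Arbitrary Lax pairs and bi-Hamiltonian equations.}

Let $(V,\nabla,\nabla_t)$ be any Lax pair. Its \emph{holonomy algebra} $\mathfrak h\subset\End V$ is the Lie algebra generated over $\F$ by the $\nabla^a\chi_i$. By Lemma \ref{lem:cosym}, it is stable under $\nabla$ and $\nabla_t$. So is its radical, being the orthogonal of $[\mathfrak h,\mathfrak h]$ for the Killing form. The simple ideals of $\mathfrak h/{\rm rad}\,\mathfrak h$ coincide with their commutators, so they are stable too. We call them the \emph{simple factors} of the Lax pair.

\begin{proposition}\label{prop:general}
Suppose that \eqref{eq:ev} has no characteristic integrals. Then each simple factor $\g$ of a Lax pair over $C$ is a simple Lax pair over a complex curve $C'$ covering $C$. Hence either its parameter is removable, or it is the pull-back of a Lax pair satisfying Theorem \ref{th:main}.
\end{proposition}

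\begin{proof}
The centroid $\F'$ of $\g$ is a finite extension of $\F$, over which $\g$ is absolutely simple. By Lemma \ref{lem:vert}(b), the elements $\chi_i$ of $\g$ are the images of those of $V$. So the $\nabla^a\chi_i$ generate $\g$, and they span it over $\F$, as in Lemma \ref{lem:simple}(a).

By Proposition \ref{prop:movable}, $\g$ is regular at each movable point. Hence so is the $\nabla$-stable subspace $\F'\subset\End_\F\g$, on which $\nabla$ acts as the unique extension of $\partial$. At a movable point $\partial z$ is a unit, so the iterated derivatives of a fractional power of $z$ are unbounded. Therefore $\F'/\F$ is unramified at movable points.

In characteristic zero, the finite covers of a curve with a given branch locus do not change under extension of the algebraically closed ground field. So $\F'=\K(C')$ for a complex curve $C'$. The derivations of $\F'$ are the standard ones, since their extensions from $\F$ are unique. The last assertion follows from Lemma \ref{lem:descent}(b).
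\end{proof}

\begin{remark}\label{rem:biham}
Suppose that \eqref{eq:ev} is Hamiltonian for both operators of a bi-Hamiltonian pair $(H,K)$, as in the Lenard scheme of \cite{BDK}. Both operators map solutions of \eqref{eq:T} to solutions of the linearized equation. So the components of $(H-\lambda K)\psi$ generate over $\K(\lambda)[\partial_x]$ a submodule of $\K(\lambda)\otimes_\K\T$ which is stable under $\partial_t$. If $H-\lambda K$ is non-degenerate, the quotient is finite-dimensional over $\K(\lambda)$, and it is a Lax pair. For the KdV pair of \cite{BDK} this is the usual $\mathfrak{sl}_2$ Lax pair, in the adjoint representation. Thus, in the absence of characteristic integrals, Theorem \ref{th:main} bounds the simple factors with non-removable parameter for every such bi-Hamiltonian equation, whatever the orders of $H$ and $K$.
\end{remark}

\subsection{Integrals of motion.}

The densities below come from formal diagonalization, as in \cite{DS}. What needs proof is that infinitely many of them are independent.

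\begin{proof}[Proof of Theorem \ref{th:cons}]
By Theorem \ref{th:main}(c), there is a constant singular point $p$. In the decomposition of Lemma \ref{lem:turr} choose $\g_\varphi\ne0$ with $\varphi\ne0$, and let $\pi$ be the projection onto it. The components of $\nabla_t$ between different summands are linear and horizontal, hence zero. So $\nabla$ and $\nabla_t$ act on the top exterior power of $\g_\varphi$. In a basis they become $\partial+h$ and $D+j$, where $h,j\in\K((z^{1/e}))$ and $Dh=\partial j$. Writing $h=\sum_nh_nz^{n/e}$, we obtain integrals of motion $\tint h_n$.

Put $\vartheta(v)=\tr(\pi\circ\ad v|_{\g_\varphi})$. This map is linear, and $\vartheta(\nabla v)=\partial\vartheta(v)$. On the Cartan subalgebra used in Proposition \ref{prop:lower}, $\vartheta$ is the sum of the roots $\alpha$ with $\varphi_\alpha=\varphi$. The additive map $\alpha\mapsto\varphi_\alpha$ sends this sum to $(\dim\g_\varphi)\varphi\ne0$. So $\vartheta$ is not zero on $\g$.

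The connections $\pi\nabla_{i,n}$ on $\g_\varphi$ satisfy \eqref{eq:rec}. On the top exterior power they become $\partial_{i,n}+a_n$, where
$$
a_{n-1}=\partial_{i,n}h-\partial a_n,\qquad a_{-1}=\vartheta(\chi_i),
$$
and $a_n\to0$ in the $z$-adic topology as $n\to\infty$. Hence
$$
\vartheta(\chi_i)=\sum_n\frac{\delta h_n}{\delta u_i}\,z^{n/e}.
$$

Suppose that the vectors $\delta h_n/\delta u$ span a finite-dimensional space over $\CC$. Then all $\vartheta(\chi_i)$ lie in $\K\otimes J$ for a finite-dimensional subspace $J\subset\CC((z^{1/e}))$, and therefore $\vartheta(T)\subset\K\otimes J$. By Lemma \ref{lem:descent}(c), $T$ is infinite-dimensional over $\K$. So the kernel of $\vartheta$ in $\g$ is non-zero. It is a $\nabla$-stable $\F$-subspace, hence all of $\g$ by Lemma \ref{lem:simple}(a). This is a contradiction.
\end{proof}

\end{document}
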